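\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\F{\mathscr F}\def\G{\mathscr G}\def\B{\mathscr B}
\def\d{\mathrm d}\def\e{\mathrm e}\def\<{\langle}\def\>{\rangle}
\def\vv{\varepsilon}\def\av{\operatorname{av}}

\title{\bf Sharp Harnack Inequalities for the Gruschin Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By combining couplings with estimates on conditioned Brownian bridges, the log-Harnack inequality and the Harnack inequality with power are proved for the Gruschin semigroup of any order $l>0$ on $\R^{m+d}$. Up to factors depending only on $l$, their best constants are $(1+d/m)^{l/(l+1)}$ and $(1+d/m)^{2l/(l+1)}$ respectively. In particular, the two inequalities are dimension-free exactly when $d/m$ stays bounded.
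\end{abstract}

\section{Introduction}

The Harnack inequality with power \cite{W97} and its limiting form, the log-Harnack inequality \cite{RW,W10}, compare the laws of a diffusion started from two points. Under a lower curvature bound their constants do not involve the dimension. Both have been extended to subelliptic semigroups, see \cite{BB,BGM,BY,WX}. In this paper we determine their sharp form for the Gruschin semigroup, including the dependence on the dimensions.

Let $m,d\ge1$ and $l>0$, and write $x=(x^{(1)},x^{(2)})\in\R^m\times\R^d$. The Gruschin semigroup $P_t$ is generated by
$$L=\frac12\big(\Delta_{x^{(1)}}+|x^{(1)}|^{2l}\Delta_{x^{(2)}}\big).$$
Wang and Xu \cite{WX} obtained a log-Harnack inequality for every $l>0$. For $l\le1$ their Corollary 1.3 reads
\begin{equation}\label{WX}
P_t\log f(y)\le\log P_tf(x)+\frac{|x^{(1)}-y^{(1)}|^2}{t}+c\Big(\frac{|x^{(1)}-y^{(1)}|^{2l}}{t^l}+\frac{|x^{(2)}-y^{(2)}|^2}{t^{l+1}}\Big)
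\end{equation}
with an unspecified constant $c$. For $l>1$ it contains a weight growing in $|x^{(1)}|+|y^{(1)}|$. A non-local version is given in \cite{DZ}.

The method of \cite{WX} does not give the Harnack inequality with power. For $l=1$ that inequality follows from the generalized curvature-dimension condition \cite{BB,BG}, with a constant of order $1+d/m$; see also \cite{CLTY} for sharp heat kernel bounds in this case. Recently Baudoin and Yang \cite{BY} derived it on Dirichlet spaces from volume doubling and an $L^\infty$ gradient estimate. Their examples include Gruschin operators of integer order, and together with the gradient estimate of \cite{W14} their criterion covers all $l\ge1$. The resulting constant depends on the doubling constant, and hence on $m$ and $d$.

To state our results, let $\theta=1+d/m$ and, for $t\ge0$,
$$\rho_t(x,y)^2=|x^{(1)}-y^{(1)}|^2+\min\bigg\{\frac{|x^{(2)}-y^{(2)}|^2}{(mt+|x^{(1)}|^2+|y^{(1)}|^2)^l},\ |x^{(2)}-y^{(2)}|^{\frac2{l+1}}\bigg\},$$
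where a fraction with zero denominator is read as $\infty$. Then $\rho_t\le\rho_0$, and $\rho_0$ is comparable to the intrinsic distance of $L$, see \cite[Proposition 5.1]{RS}.

\begin{thm}\label{T1}
For any $l>0$ there is a constant $C$, depending only on $l$, such that
$$P_t\log f(y)\le\log P_tf(x)+C\,\theta^{\frac l{l+1}}\,\frac{\rho_t(x,y)^2}t$$
for all $m,d\ge1$, $t>0$, $x,y\in\R^{m+d}$ and strictly positive $f\in\B_b(\R^{m+d})$.
\end{thm}

Thus the H\"older term in (\ref{WX}) can be removed, although the diffusion coefficient is not Lipschitz for $l<1$. Moreover, the cost of a shift in $x^{(2)}$ decays away from $\{x^{(1)}=0\}$, and it grows only with the power $2/(l+1)$. Next we have the inequality with power.

\begin{thm}\label{T2}
For any $l>0$ there is a constant $C$, depending only on $l$, such that
$$(P_tf(y))^p\le P_tf^p(x)\exp\bigg[C\,\theta^{\frac{2l}{l+1}}\,\frac{p\,\rho_{t/\theta}(x,y)^2}{(p-1)t}\bigg]$$
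for all $m,d\ge1$, $p>1$, $t>0$, $x,y\in\R^{m+d}$ and non-negative $f\in\B_b(\R^{m+d})$.
\end{thm}

Neither the cost function in Theorem \ref{T1} nor the two powers of $\theta$ can be improved.

\begin{thm}\label{T3}
Let $l>0$, $p>1$ and $t>0$. There are constants $c=c(l)>0$ and $c'=c'(l,p)>0$ such that the following hold for all $m,d\ge1$.
\begin{enumerate}
\item[$(1)$] For all $x,y$, $\ \sup_{f>0}\{P_t\log f(y)-\log P_tf(x)\}\ge c\,\rho_t(x,y)^2/t$.
\item[$(2)$] If $P_t\log f(y)\le\log P_tf(x)+K\rho_0(x,y)^2/t$ for all $x,y$ and $f>0$, then $K\ge c\,\theta^{l/(l+1)}$.
\item[$(3)$] If $(P_tf(y))^p\le P_tf^p(x)\,\e^{K\rho_0(x,y)^2/t}$ for all $x,y$ and $f\ge0$, then $K\ge c'\theta^{2l/(l+1)}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C}
Fix $l>0$, $p>1$ and a family of pairs $(m,d)$. Each of the inequalities in Theorem $\ref{T3}(2),(3)$ holds with one constant $K$ for the whole family if and only if $d/m$ is bounded on the family.
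\end{cor}

As far as we know, the dependence on $(m,d)$ in these results is new, except for the upper bound in Theorem \ref{T2} when $l=1$. We treat only the Gruschin semigroup itself, and not the equations with drifts and time-dependent coefficients which are also considered in \cite{WX}.

Theorems \ref{T1} and \ref{T2} are proved in Sections 2 and 3, and the remaining statements in Section 4. As in \cite{W14,WX}, we use that the second component is Gaussian given the first. Theorem \ref{T1} refines the two-step coupling of \cite{WX}. For Theorem \ref{T2} we condition a Bismut type formula, of the kind found in \cite{W14}, on the end point. When $l<\frac12$ both proofs need a further device, which cancels the change of the conditional variance by successive corrections. In this range we also pass from a bound on the time derivative to a gradient bound, in the spirit of \cite{LY,BY}.

\section{Proof of Theorem \ref{T1}}

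From now on $C,c>0$ depend only on $l$, and on further parameters if these appear as subscripts. Put
$$D=m+d=m\theta,\qquad\gamma=\frac l{l+1},\qquad V(z)=|z|^{2l}.$$
Let $B$ be a Brownian motion on $\R^m$ with filtration $(\F_t)$, let $B_t^*=\sup_{s\le t}|B_s|$, and let $Z$ be an independent standard Gaussian vector in $\R^d$. With $X_t=z+B_t$ and $A_t=\int_0^tV(X_s)\d s$ we have
$$P_tf(z,u)=\E f\big(X_t,u+\sqrt{A_t}\,Z\big).$$
By the scaling $(z,u)\mapsto(t^{1/2}z,t^{(l+1)/2}u)$, it suffices to prove all theorems for $t=1$. By approximation we may assume in Theorems \ref{T1} and \ref{T2} that $f\in C_b^\infty$ and $\inf f>0$.

For a path $h$ on $[0,1]$ write $A(h)=\int_0^1V(h_t)\d t$ and $\|h\|_H^2=\int_0^1|\dot h_t|^2\d t$. The norm of $L^q(\P)$ is $\|\cdot\|_q$. For $q\ge2$ and adapted $h$, Gaussian concentration and the Burkholder inequality (see \cite{CK} for the constant) give
\begin{gather*}
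\|B_1^*\|_q\le C\sqrt{m+q},\qquad\big\||Z|-\sqrt d\big\|_q\le C\sqrt q,\\
\Big\|\int_0^1\<\dot h_t,\d B_t\>\Big\|_q\le C\sqrt q\,\big\|\|h\|_H\big\|_q.
\end{gather*}
The one-dimensional small ball estimate, applied to each coordinate, gives
\begin{equation}\label{SB}
\P\big(B_1^*\le m/\sqrt n\big)\ge\e^{-Cn},\qquad n\ge m,
\end{equation}
and the same bound holds for the standard Brownian bridge.

\subsection{Negative moments}

\begin{prp}\label{P1}
Let $\alpha\in(0,1)$ and $n\ge m$. Let $X$ be either a Brownian motion or a Brownian bridge on $[0,1]$ in $\R^m$, with arbitrary end points. Then
\begin{equation}\label{N1}
\Big\|\int_0^1|X_t|^{-\alpha}\d t\Big\|_n\le C_\alpha\Big(\frac n{m^2}\Big)^{\alpha/2},\qquad\Big\|\frac1{A(X)}\Big\|_n\le C\Big(\frac n{m^2}\Big)^l.
\end{equation}
If $X=z+B$, then for any $q\ge1$,
\begin{equation}\label{N2}
\Big\|\int_0^1|X_t|^{-\alpha}\d t\Big\|_q\le C_{\alpha,q}(m+|z|^2)^{-\alpha/2}.
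\end{equation}
\end{prp}

\begin{proof}
Let $X=z+B$ and $\vv=m/\sqrt n$. Let $\phi$ be a radial function with radial derivative $\min\{(|\cdot|/\vv)^{1-\alpha},1\}$. It is convex and $1$-Lipschitz, and $\Delta\phi=(m-\alpha)\vv^{\alpha-1}|\cdot|^{-\alpha}$ on $\{|\cdot|<\vv\}$. By It\^o's formula,
$$\frac{m-\alpha}{2\vv^{1-\alpha}}\int_0^1|X_t|^{-\alpha}1_{\{|X_t|<\vv\}}\d t\le|B_1|-\int_0^1\<\nabla\phi(X_t),\d B_t\>.$$
The right side has $L^n$ norm at most $C\sqrt n=Cm/\vv$. This proves the first bound in (\ref{N1}) for the Brownian motion.

For a bridge we may take $n$ to be an integer and expand the $n$-th power of the integral. The function $\prod_{i\le n}|z_i|^{-\alpha}$ is a mixture of indicators of symmetric convex sets. So by Anderson's inequality \cite{An} the moment is largest for the centered bridge $(1-t)B_{t/(1-t)}$. For this bridge the integral over $[0,\frac12]$ is at most $2\int_0^1|B_t|^{-\alpha}\d t$, and the integral over $[\frac12,1]$ has the same law.

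The second bound in (\ref{N1}) follows from Jensen's inequality $1/A(X)\le(\int_0^1|X_t|^{-1/2}\d t)^{4l}$. Finally, (\ref{N2}) follows from (\ref{N1}), the Schwarz inequality and
$$(m+|z|^2)^{\alpha/2}|X_t|^{-\alpha}\le1+(\sqrt m+B_1^*)^\alpha|X_t|^{-\alpha}.\qedhere$$
\end{proof}

\subsection{Construction of the coupling}

Fix $x\ne y$ and a unit vector $v\in\R^m$, and put
$$\rho=\rho_1(x,y),\quad Y=y^{(1)}+B,\quad M=(m+|y^{(1)}|^2)^{1/2},\quad s=\tfrac14\theta^{-\gamma}.$$
Let $h^0$ be the polygonal path with values $x^{(1)}-y^{(1)},\rho v,\rho v,0$ at times $0,\frac s3,\frac{2s}3,s$, and equal to $0$ afterwards. Then $|h^0_t|\le\rho$ and $\|h^0\|_H^2\le C\theta^\gamma\rho^2$.

We couple $Y$ with $Y+h$, where $h$ is \emph{admissible}. This means that $h$ is adapted and absolutely continuous, $\E\|h\|_H^2<\infty$, $h=h^0$ on $[0,\frac14]$, and $h=0$ on $[\frac34,1]$. Write $A=A(Y)$, $A'=A(Y+h)$ and $A_*=\int_{3/4}^1V(Y_t)\d t$. Then $A,A'\ge A_*$. By (\ref{N2}) and Jensen's inequality,
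\begin{equation}\label{AA}
\|A\|_q\le C_qM^{2l},\qquad\|1/A_*\|_q\le C_qM^{-2l},\qquad q\ge1.
\end{equation}

\begin{prp}\label{P2}
Let $\psi(b)=b-1-\log b$. For admissible $h$,
$$P_1\log f(y)-\log P_1f(x)\le\frac12\E\|h\|_H^2+\frac d2\,\E\psi(A/A')+C\theta^\gamma\rho^2.$$
\end{prp}

\begin{proof}
Let $r=|x^{(2)}-y^{(2)}|$. For a path $\omega$ put $\Phi(\omega)=\log\E f(\omega_1,x^{(2)}+\sqrt{A(\omega)}Z)$. Since $h_1=0$, the Young inequality and the formula for the relative entropy of two Gaussian measures give
$$\E\big[\log f(Y_1,y^{(2)}+\sqrt AZ)\,\big|\,\F_1\big]\le\Phi(Y+h)+\frac d2\psi(A/A')+\frac{r^2}{2A'}.$$
For bounded measurable $\Phi$ and adapted $k$ with $k_0=0$, the variational formula of \cite{BD} gives $\E\Phi(z+B+k)\le\log\E\e^{\Phi(z+B)}+\frac12\E\|k\|_H^2$. Taking $z=x^{(1)}$ and $k=h-h_0$, we get
$$\E\Phi(Y+h)\le\log P_1f(x)+\tfrac12\E\|h\|_H^2.$$
By the definition of $\rho$ we have $r^2\le C\rho^2(M^{2l}+\rho^{2l})$. Also $s\rho^{2l}\le3A(h)\le C(A+A')$. Hence (\ref{AA}) yields
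$$\E\frac{r^2}{A'}\le C\rho^2\,\E\Big[\frac{M^{2l}}{A_*}+\frac1s\Big(1+\frac A{A_*}\Big)\Big]\le C\theta^\gamma\rho^2.\qedhere$$
\end{proof}

\begin{prp}\label{P3}
There is an admissible $h$ with $\E\|h\|_H^2+d\,\E\psi(A/A')\le C\theta^\gamma\rho^2$.
\end{prp}

\begin{proof}
(a) Let $l\ge\frac12$ and take $h=h^0$. Since $A(\cdot)^{1/(2l)}$ is a norm, $|\log(A/A')|\le2l\rho\,(s/A_*)^{1/(2l)}$. Using $\psi(b)\le\frac12(1\vee b)\log^2b$ and (\ref{AA}), we obtain
$$d\,\E\psi(A/A')\le Cd\rho^2s^{1/l}\,\E\big[AA_*^{-1-1/l}\big]\le C\theta s^{1/l}\rho^2\le C\theta^\gamma\rho^2.$$

(b) Let $l<\frac12$, $\alpha=1-2l$ and $\zeta=\theta^\gamma\rho^2/D$. Since $\psi(b)\le(b-1)^2/b$, (\ref{AA}) gives $\E\psi(A/A')\le Cm^{-2l}\|A'-A\|_4^2$. So it suffices to achieve
\begin{equation}\label{GOAL}
\|A'-A\|_4^2\le C\zeta m^{2l},\qquad\E\|h\|_H^2\le C\theta^\gamma\rho^2.
\end{equation}
Let $\Delta_0=A(Y+h^0)-A$. From $|V(z+w)-V(z)|\le\min\{|w|^{2l},|w||z|^{-\alpha}\}$ and (\ref{N2}) we get
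\begin{equation}\label{D0}
|\Delta_0|\le s\rho^{2l}\le\zeta^lm^l,\qquad\|\Delta_0\|_4\le C\rho M^{-\alpha}.
\end{equation}
If $\zeta\ge1$, then $h=h^0$ satisfies (\ref{GOAL}).

(c) Let $l<\frac12$ and $\zeta<1$. We correct $h^0$ in $J=\lceil72/\gamma\rceil$ steps. Put
$$\eta=c_0(\zeta\vee\theta^{-1})^{\gamma/18},\quad\tau=\eta^6,\quad t_j=\frac14+\frac j{4J},\quad\chi(t)=6t(1-t),$$
where $c_0=c_0(l)$ is small; in particular $\tau\le\frac1{8J}$. For $j=1,\dots,J$ define successively
\begin{align*}
h_t&=-\frac{\Delta_{j-1}}{2l\tau V(Y_{t_j})}\,\chi\Big(\frac{t-t_j}\tau\Big)Y_{t_j},\qquad t\in[t_j,t_j+\tau],\\
\Delta_j&=\Delta_{j-1}+\int_{t_j}^{t_j+\tau}\{V(Y_t+h_t)-V(Y_t)\}\d t,
\end{align*}
and let $h=h^0$ at all other times. Then $A'-A=\Delta_J$. We always have
$$|\Delta_j|\le\Gamma_j|\Delta_{j-1}|,\qquad\Gamma_j:=1+\frac C\tau\int_{t_j}^{t_j+\tau}\frac{|Y_{t_j}|^\alpha}{|Y_t|^\alpha}\d t.$$
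By (\ref{N2}) and scaling, $\E[\Gamma_j^q|\F_{t_j}]\le C_q$. Thus $\|\Delta_j\|_q\le C_q\|\Delta_0\|_q$, and by (\ref{D0}),
$$\E\int_{t_j}^{t_j+\tau}|\dot h_t|^2\d t\le C\tau^{-3}\E\big[\Delta_{j-1}^2|Y_{t_j}|^{2\alpha}\big]\le C\eta^{-18}\rho^2\le C\theta^\gamma\rho^2.$$
This is the second bound in (\ref{GOAL}).

For the first bound, let $G_j$ be the event that $|Y_{t_j}|\ge\eta\sqrt m$ and $|Y_t-Y_{t_j}|\le\eta^2\sqrt m$ on $[t_j,t_j+\tau]$. The variable $\Delta_{j-1}$ is measurable for $\F_{t_j-1/(8J)}$. Given this $\sigma$-field, $G_j^c$ has probability at most $C\eta$, by the bound on the Gaussian density and Markov's inequality.

On $G_j\cap\{|\Delta_{j-1}|\le\eta^8m^l\}$ we have $|h_t|+|Y_t-Y_{t_j}|\le C\eta|Y_{t_j}|$ for $t\in[t_j,t_j+\tau]$. Since $\int_{t_j}^{t_j+\tau}\<\nabla V(Y_{t_j}),h_t\>\d t=-\Delta_{j-1}$, the mean value theorem gives $|\Delta_j|\le C\eta|\Delta_{j-1}|$ on this event. Using the conditional Schwarz inequality on $G_j^c$, we find
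\begin{align*}
\E\Delta_j^4&\le C\eta^{1/2}\E\Delta_{j-1}^4+C(\eta^8m^l)^{-J}\E|\Delta_{j-1}|^{4+J}\\
&\le C\eta^{1/2}\E\Delta_{j-1}^4+C\eta^J\E\Delta_0^4,
\end{align*}
where the last step uses $|\Delta_0|\le\zeta^lm^l\le C\eta^9m^l$. Iterating and applying (\ref{D0}), we conclude that
$$\|\Delta_J\|_4^2\le C\eta^{J/4}\|\Delta_0\|_4^2\le C(\zeta\vee\theta^{-1})\,m^{2l}\min\{1,\rho^2/m\}\le C\zeta m^{2l}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Proposition \ref{P2} to the process $h$ of Proposition \ref{P3}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $\kappa=\theta^{2\gamma}$, so that $\kappa^{l+1}=\theta^{2l}$. Let $F\in C_b^1(\R^m\times[0,\infty))$, and let $h$ be adapted on $[0,t]$ with $\E\|h\|_H^2<\infty$, $h_0$ deterministic and $h_t=0$. Integration by parts on the Wiener space in the direction $h_0-h$ gives
\begin{equation}\label{IBP}
\nabla_{h_0}\E F=\E\Big[\partial_aF\int_0^t\<\nabla V(X_s),h_s\>\d s-F\int_0^t\<\dot h_s,\d B_s\>\Big].
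\end{equation}
Here $F$ and $\partial_aF$ are evaluated at $(X_t,a+A_t)$, and $\nabla_{h_0}$ acts on the starting point $z$. For small $l$, this and the similar differentiation below are justified by replacing $V$ with $(|z|^2+\vv)^l$ and letting $\vv\downarrow0$. Proposition \ref{P1} supplies the uniform integrability.

We apply this to $F(z,a)=\E f(z,\sqrt aZ)$, for which $\partial_aF=\E[f(z,\sqrt aZ)(|Z|^2-d)]/(2a)$. By translation invariance we work at the point $(z,0)$. For $w\in\R^{m+d}$ and $s\in(0,1]$ we get $\nabla_wP_1f=\E[f(X_1,\sqrt{A_1}Z)S_w]$, where $S_w$ is the conditional expectation, given $(X_1,\sqrt{A_1}Z)$, of
\begin{equation}\label{S}
\frac{\<B_s,w^{(1)}\>}s+\frac{|Z|^2-d}{2A_1}\int_0^s\Big(1-\frac ts\Big)\<\nabla V(X_t),w^{(1)}\>\d t+\frac{\<Z,w^{(2)}\>}{\sqrt{A_1}}.
\end{equation}
The variable $S_w$ is centered, linear in $w$, and does not depend on $s$. Theorem \ref{T2} will follow from
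\begin{equation}\label{SG}
\|S_w\|_q\le C\sqrt{q\kappa}\,|w|_z\quad(q\ge2),\qquad|w|_z^2:=|w^{(1)}|^2+\frac{|w^{(2)}|^2}{(m/\theta+|z|^2)^l}.
\end{equation}

\subsection{Conditioning on the end point}

\begin{prp}\label{P4}
Let $t\in[\frac12,1]$, $a\ge0$, $\tilde A=a+A_t$ and $\G=\sigma(X_t,\tilde A^{1/2}Z)$. Then almost surely
$$\E\big[\tilde A^{-1}\big|\G\big]\le\frac{C\kappa}{(m/\theta+|z|^2)^l},\qquad\E\big[(D+|Z|^2)\tilde A^{-1/l}\big|\G\big]\le C\theta^2.$$
\end{prp}

\begin{proof}
By scaling we take $t=1$. In this proof $\P$ is the law of the bridge $X$ from $z$ to $z'$. Given $X_1=z'$ and $\tilde A^{1/2}Z=u$ with $|u|=r$, we have $|Z|^2=r^2/\tilde A$, and the law of the path is
$$\Q_r=\frac{\varphi(\tilde A)}{\E\varphi(\tilde A)}\,\P,\qquad\varphi(b)=b^{-d/2}\e^{-r^2/(2b)}.$$

(a) Let $R=|z|\vee|z'|$ and $a_n=(m^2/n)^l+R^{2l}\min\{1,R^2/n\}$. We claim that for $n\ge m$,
\begin{equation}\label{TS}
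\|1/A_1\|_n\le C/a_n,\qquad\P(A_1\le Ca_n)\ge\e^{-Cn}.
\end{equation}
By time reversal assume $R=|z|$. If $R>0$, let $T$ be the minimum of $\frac14$ and the first time when $\<X_t-\E X_t,z/R\>=-R/4$. Then $A_1\ge(R/4)^{2l}T$, and $\P(T\le t)\le\e^{-R^2/(64t)}$ for $t<\frac14$. Hence $\|1/A_1\|_n\le CR^{-2l}(1+n/R^2)$. Together with (\ref{N1}) this gives the first bound.

The second bound is clear if $R^2\ge n$. Otherwise put $s=R^2/(2n)$. Let $g$ be the polygonal path from $z$ to $z'$ which vanishes on $[s,1-s]$ and is linear on the two remaining intervals. Then $\|g-\E X\|_H^2\le\|g\|_H^2\le4n$. By the Cameron--Martin formula, the symmetry of balls and (\ref{SB}),
$$\P\Big(\sup_t|X_t-g_t|\le m/\sqrt n\Big)\ge\e^{-2n}\,\P\Big(\sup_t|X_t-\E X_t|\le m/\sqrt n\Big)\ge\e^{-Cn}.$$
On the event on the left we have $A_1\le Ca_n$. So (\ref{TS}) holds.

(b) Take $n=(1+1/l)D$. Since $a_n$ and $a_{2n}$ are comparable to $a_D$, (\ref{TS}) gives
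$$\E\tilde A^{-n}\ge\Big(\frac c{a+a_D}\Big)^n,\qquad\E\tilde A^{-2n}\le\Big(\frac C{a+a_D}\Big)^{2n}.$$
Let $0<j\le1+1/l$, so that $d/2+j\le n$. The density $\d\Q_r/\d\Q_0$ is increasing in $\tilde A$, and $k\mapsto\log\E\tilde A^{-k}$ is convex. Therefore
\begin{equation}\label{QJ}
\E_{\Q_r}\tilde A^{-j}\le\frac{\E\tilde A^{-d/2-j}}{\E\tilde A^{-d/2}}\le\Big(\frac{\E\tilde A^{-2n}}{\E\tilde A^{-n}}\Big)^{j/n}\le Ca_D^{-j}.
\end{equation}
We have $a_D\ge(m/\theta)^l$. We also have $a_D\ge|z|^{2l}/\kappa$: use the second term of $a_D$ if $|z|^2\ge D/\kappa$, and the identity $(D/\kappa)^l=\kappa(m/\theta)^l$ otherwise. So (\ref{QJ}) proves the first assertion, and also $D\,\E_{\Q_r}\tilde A^{-1/l}\le C\theta^2$.

(c) It remains to show $r^2\E_{\Q_r}\tilde A^{-1-1/l}\le C\theta^2$. Define $b>0$ by $r^2=Kb(D+b^{1/l})$, where $K=K(l)$ is large. If $b\le(m/\theta)^l$, then $r^2\le2KD(m/\theta)^l$ and (\ref{QJ}) suffices.

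Let $b>(m/\theta)^l$. Take $h_t=\lambda b^{1/(2l)}t(1-t)v$ with $|v|=1$. We choose $\lambda=\lambda(l)$ so large that $a+A(X)\le b$ implies $2b\le a+A(X\pm h)\le Cb$. Averaging the Cameron--Martin formulas for $h$ and $-h$ and using $\cosh\ge1$, we get
$$\E\varphi(\tilde A)\ge(Cb)^{-d/2}\e^{-r^2/(4b)-Cb^{1/l}}\,\P(\tilde A\le b)\ge\varphi(b)\,\P(\tilde A\le b)$$
for large $K$. For large $K$, the function $\beta\mapsto\beta^{-1-1/l}\varphi(\beta)$ is also increasing on $(0,b]$. Treating $\{\tilde A\le b\}$ and its complement separately, we obtain
$$r^2\E_{\Q_r}\tilde A^{-1-1/l}\le2r^2b^{-1-1/l}=2K(Db^{-1/l}+1)\le C\theta^2.\qedhere$$
\end{proof}

For $l\ge\frac12$ this proposition is all we need, and the reader may pass to the end of the section.

\subsection{The case $l<\frac12$}

In this subsection $\alpha=1-2l\in(0,1)$, and $f\in C_b^\infty$ satisfies $0<\inf f\le f\le1$. Put
$$U(t,z,a)=\E f\big(X_t,\sqrt{a+A_t}\,Z\big),\qquad N=-\log U,\qquad W=m+N+|z|^2.$$
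For $t$ in a bounded interval, $U$ has bounded continuous derivatives in $z$ and $a$. By the Feynman--Kac formula,
\begin{equation}\label{PDE}
\partial_tU=\tfrac12\Delta_zU+V\partial_aU.
\end{equation}
We will often use that a probability measure $\Q\le\e^N\P$ satisfies
\begin{equation}\label{TILT}
\|\xi\|_{L^2(\Q)}\le\e^{N/q}\|\xi\|_q,\qquad q\ge2.
\end{equation}

We also need a block form of Proposition \ref{P1}. Let $I_1,\dots,I_k$ be consecutive time intervals of length $\tau$, and let
$$\vv=\sqrt{m\tau},\qquad\beta_i=\frac1\vv\sup_{s,t\in I_i}|X_s-X_t|,\qquad\xi_i=\frac1\tau\int_{I_i}\frac{\vv^\alpha}{|X_t|^\alpha}\d t.$$
Writing $\av$ for the average over $1\le i\le k$, we have
\begin{equation}\label{BL}
\big\|\av(\beta_i^2+\xi_i^2)\big\|_n\le C\Big(1+\frac n{mk}\Big),\qquad n\ge1.
\end{equation}
Indeed, by (\ref{N1}) and scaling, $\Theta_i=m(\beta_i^2+\xi_i^2)$ has conditional $L^q$ norms at most $C(m+q)$ given the path before $I_i$. So the conditional mean of $\e^{c\Theta_i}$ is at most $\e^{2m}$. Hence $\E\e^{c\sum_i\Theta_i}\le\e^{2mk}$, which implies (\ref{BL}).

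\subsubsection{The derivative in $a$}

\begin{prp}\label{P5}
For $t\in[\frac12,1]$, $z\in\R^m$ and $a\ge0$,
$$|\partial_aN|\le C\theta^{2l}\sqrt{1+N}\,W^{\alpha/2}.$$
\end{prp}

\begin{proof}
Fix $(t,z,a)$ and put $q=2+N$. We have $\partial_aU=\E[f\Xi_0]$ with $\Xi_0=(|Z|^2-d)/(2\tilde A)$. By H\"older's inequality and Proposition \ref{P4},
$$\E\big[|\Xi_0|\,\big|\,\G\big]\le C\theta^{2l}\,\E\big[D+|Z|^2\big|\G\big]^{1-l}.$$
Applying (\ref{TILT}) to the density $f/U$, we get $|\partial_aN|\le C\theta^{2l}(D+N)^{1-l}$. This settles the case $N\ge D$.

Let $N<D$. Put $n=m+q\le3D$ and $K=(3D/n)^{2l}$. Divide $[0,\frac12]$ into $J=\lceil1/(4l^2\alpha)\rceil$ equal intervals, and each of them into $k=\lceil Kn/m\rceil$ blocks of length $\tau$. Then $\vv=\sqrt{m\tau}$ is comparable to $m/\sqrt{Kn}$.

Consider the $j$-th interval, with division points $s_0<\dots<s_k$. Let $\bar X$ be the adapted polygonal path with $\bar X_{s_0}=X_{s_0}$ and $\bar X_{s_i}=X_{s_{i-1}}$ for $i\ge1$. Let $\chi_j$ be the quadratic function with integral $1$ over the interval which vanishes at its ends, extended by zero. Define
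$$\Psi(z)=\frac z{2l(|z|\vee\vv)^{2l}},\quad h^j_s=\chi_j(s)\Psi(\bar X_s),\quad E_j=1-\int\<\nabla V(X_s),h^j_s\>\d s.$$
The map $\Psi$ is $C\vv^{-2l}$-Lipschitz and $|\Psi(z)|\le C|z|^\alpha$. With $n'=(J+1)n$, (\ref{BL}) therefore gives
\begin{equation}\label{HJ}
\big\|\|h^j\|_H\big\|_{n'}\le CW^{\alpha/2}+C\vv^\alpha/\tau\le C\theta^{2l}W^{\alpha/2}.
\end{equation}
Here we used $\vv^\alpha/\tau=m\vv^{-1-2l}\le CK(n/m)^{2l}n^{\alpha/2}$.

Next, if $\delta=(|z-\bar z|+\vv)/|z|$, then
$$|1-\<\nabla V(z),\Psi(\bar z)\>|\le C\delta^\alpha.$$
Indeed, the left side is at most $C\delta$ when $\delta\le\frac12$, and it is always at most $1+(|\bar z|/|z|)^\alpha$. On the $i$-th block, $|X_s-\bar X_s|+\vv\le\vv b_i$, where $b_i=1+\beta_{i-1}+\beta_i$ and $\beta_0=0$. Thus
$$|E_j|\le C\av(b_i^\alpha\xi_i)\le C\big(\av(b_i\xi_i)\big)^\alpha(\av\xi_i)^{2l}.$$
By (\ref{N1}), $\|\av\xi_i\|_{n'}\le C(\vv\sqrt n/m)^\alpha\le CK^{-\alpha/2}$. So (\ref{BL}) yields
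\begin{equation}\label{EJ}
\|E_j\|_{n'}\le CK^{-\alpha l}.
\end{equation}

Now let $h=\sum_{j\le J}E_1\cdots E_{j-1}h^j$. This process is adapted, $h_0=h_t=0$, and $\int\<\nabla V(X_s),h_s\>\d s=1-E_1\cdots E_J$. By (\ref{IBP}), $\partial_aU=\E[f\Xi]$ with
$$\Xi=\sum_{j=1}^JE_1\cdots E_{j-1}\int\<\dot h^j_s,\d B_s\>+E_1\cdots E_J\,\Xi_0.$$
By (\ref{N1}), $\|\Xi_0\|_{(J+1)q}\le C\sqrt{qD}\,(n/m^2)^l$. By the choice of $J$, $K^{-\alpha lJ}\le\sqrt{n/D}$. Hence (\ref{HJ}), (\ref{EJ}) and the H\"older and Burkholder inequalities give
$$\|\Xi\|_q\le C\sqrt q\,\big\{\theta^{2l}W^{\alpha/2}+(n/m)^{2l}n^{\alpha/2}\big\}\le C\sqrt q\,\theta^{2l}W^{\alpha/2}.$$
The assertion follows from (\ref{TILT}).
\end{proof}

\subsubsection{The derivative in $z$}

\begin{prp}\label{P6}
At $t=1$ and $a=0$ we have $|\nabla_zN|\le C\sqrt{\kappa(1+N)}$.
\end{prp}

\begin{proof}
Let $s=1/(2\kappa)$. Replace $U$ by $U(1-s+st,\sqrt s\,z,s^{l+1}a)$, and redefine $N$ and $W=m+N+|z|^2$ accordingly. This preserves (\ref{PDE}) and the Markov identity
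\begin{equation}\label{MK}
U(t,z,a)=\E\,U(t-\sigma,X_\sigma,a+A_\sigma),\qquad0<\sigma\le t.
\end{equation}
Since $s^{l+1}\theta^{2l}\le1$, Proposition \ref{P5} becomes
\begin{equation}\label{H}
|\partial_aN|\le C\sqrt{1+N}\,W^{\alpha/2}\le CW^{1-l},\qquad t\in[0,1].
\end{equation}
We have to prove $|\nabla_zN|\le C\sqrt{1+N}$ at $(1,z,0)$.

For given $(t,z,a)$ and $\sigma$, let $N_\sigma$, $W_\sigma$ and $\partial_aN_\sigma$ denote values at $(t-\sigma,X_\sigma,a+A_\sigma)$. By (\ref{MK}), $g=\e^{N-N_\sigma}\le\e^N$ is a probability density. Put $\Q=g\P$. Since $\E_\Q\e^{N_\sigma}=\e^N$, we have $\|N_\sigma\|_{L^2(\Q)}\le N+C$. By (\ref{TILT}), also $\|W_\sigma\|_{L^2(\Q)}\le CW$. So (\ref{H}) gives
\begin{equation}\label{HQ}
\|\partial_aN_\sigma\|_{L^2(\Q)}\le C\sqrt{1+N}\,W^{\alpha/2}.
\end{equation}
Let $|v|=1$ and $\mathcal I_\sigma=\int_0^\sigma|X_r|^{-\alpha}\d r$. Applying (\ref{IBP}) to (\ref{MK}) with $h_r=(1-r/\sigma)v$, we obtain
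\begin{equation}\label{GR}
|\nabla_vN|\le\frac{\E_\Q|\<B_\sigma,v\>|}\sigma+C\sqrt{1+N}\,W^{\alpha/2}\|\mathcal I_\sigma\|_{L^2(\Q)}.
\end{equation}

(a) Suppose that $N\le m+|z|^2/32$ at $(1,z,0)$, and take $\sigma=1$. By (\ref{TILT}) the first term in (\ref{GR}) is at most $C\sqrt{1+N}$. So it suffices to show $\|\mathcal I_1\|_{L^2(\Q)}\le C(m+|z|^2)^{-\alpha/2}$.

If $|z|^2\le m$, this follows from (\ref{N1}) and (\ref{TILT}) with $q=2m$. Otherwise, let $G=\{\inf_{r\le1}|X_r|\le|z|/2\}$, so that $\P(G)\le\e^{-|z|^2/8}$. Outside $G$ we have $\mathcal I_1\le C|z|^{-\alpha}$, while
$$\|\mathcal I_11_G\|_{L^2(\Q)}\le\e^{\frac N{2m}}\|\mathcal I_1\|_{4m}\P(G)^{\frac1{4m}}\le Cm^{-\alpha/2}\e^{-\frac{|z|^2}{64m}}\le C|z|^{-\alpha}.$$

(b) For the remaining case we first show that
\begin{equation}\label{DT}
|\partial_tU|+|\Delta_zU|\le CWU\qquad\text{for all }t\in[\tfrac12,1],\ z\in\R^m,\ a\ge0.
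\end{equation}
Take $\sigma=\frac12$, and divide $[0,\frac12]$ into $k=\lceil W/m\rceil$ blocks of length $\tau$. Let $\delta_i$ be the increments of $X$ over the blocks, and let $\hat X$ be the corresponding polygonal interpolation of $X$.

Now run the Brownian motion in (\ref{MK}) for time $\lambda/2$ instead of $1/2$. This multiplies the variance of each $\delta_i$ by $\lambda$ and the independent bridges $X-\hat X$ by $\sqrt\lambda$. The integral $A_{1/2}$ becomes $\lambda\int_0^{1/2}V(\hat X_r+\sqrt\lambda(X_r-\hat X_r))\d r$. Differentiating this integral and the density of $(\delta_i)$ at $\lambda=1$, we find
$$\frac{\partial_tU}U=\E_\Q\bigg[\sum_{i=1}^k\Big(\frac{|\delta_i|^2}\tau-m\Big)-\partial_aN_\sigma\int_0^{\frac12}\big\{2V(X_r)+\<\nabla V(X_r),X_r-\hat X_r\>\big\}\d r\bigg].$$
In absolute value, the sum is at most $mk\av(1+\beta_i^2)$, and the integral is at most $(|z|+B_1^*)^{2l}+Cm^l\av(\beta_i\xi_i)$. By (\ref{BL}) and (\ref{TILT}) with $q=2W$, their $L^2(\Q)$ norms are at most $CW$ and $CW^l$ respectively. With (\ref{HQ}) this bounds $\partial_tU$. The bound on $\Delta_zU$ then follows from (\ref{PDE}), (\ref{H}) and $V\le W^l$.

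(c) Suppose that $N_0:=N(1,z_0,0)>m+|z_0|^2/32$. Put $\bar U=U+\e^{-N_0}$. Since $N_0\ge1$, we have $NU\le N_0\bar U$ everywhere. So (\ref{H}) and (\ref{DT}) give, for $t\in[\frac12,1]$,
\begin{equation}\label{UB}
|\partial_t\bar U|+|\Delta_z\bar U|\le C(N_0+|z|^2)\bar U,\qquad|\partial_a\bar U|\le C(N_0+|z|^2)^{1-l}\bar U.
\end{equation}
Let $\phi(r,z)=\E\bar U(1,z+B_r,0)$ for $r\le1$. The density $\bar U(1,z+B_r,0)/\phi(r,z)$ is at most $2\e^{N_0}$. Hence (\ref{UB}) and (\ref{TILT}) give
\begin{equation}\label{PH}
|\partial_r\log\phi(r,z)|\le C(N_0+|z|^2).
\end{equation}
Take $\sigma=c_1m/N_0$ with a small $c_1=c_1(l)\le\frac1{17}$. Comparing Gaussian densities, we have
$$\phi(\sigma,z)\le17^{m/2}\e^{|z-z_0|^2/(32\sigma)}\phi(17\sigma,z_0).$$
Using this, (\ref{UB}), (\ref{PH}) and $A_\sigma\le\sigma(|z_0|+B_\sigma^*)^{2l}$, we compare successively
$$\bar U(1-\sigma,X_\sigma,A_\sigma),\quad\bar U(1,X_\sigma,0),\quad\phi(\sigma,X_\sigma),\quad\phi(17\sigma,z_0),\quad\phi(0,z_0)=2\e^{-N_0}.$$
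For the density $g$ attached to $(1,z_0,0)$ and $\sigma$, this yields
$$g\le\exp\Big[Cm+C\sigma N_0+\Big(C\sigma+\frac1{32\sigma}\Big)(B_\sigma^*)^2\Big]\le\exp\Big[Cm+\frac{(B_\sigma^*)^2}{16\sigma}\Big],$$
provided $c_1$ is small. By Doob's inequality, $\E g^2\le\e^{Cm}$. So for any random variable $\xi$,
$$\|\xi\|_{L^2(\Q)}\le\big(\E g|\xi|^{2m}\big)^{\frac1{2m}}\le C\|\xi\|_{4m}.$$
Inserting this into (\ref{GR}), and using (\ref{N1}) and scaling, we arrive at
$$|\nabla_vN|\le C\sqrt{m/\sigma}+CN_0^{1-l}\sigma(m\sigma)^{-\alpha/2}\le C\sqrt{N_0}\,\big\{1+(m/N_0)^{2l}\big\}\le C\sqrt{N_0}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first prove (\ref{SG}). By linearity it suffices to take $w=(0,v)$ and $w=(v,0)$ with $|v|=1$. Let $\G=\sigma(X_1,\sqrt{A_1}Z)$.

For $w=(0,v)$ we have $S_w^2\le\E[\<Z,v\>^2|\G]\,\E[A_1^{-1}|\G]$. So (\ref{SG}) follows from Proposition \ref{P4} and Jensen's inequality.

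Let $w=(v,0)$ and $l\ge\frac12$. By H\"older's inequality, the integral in (\ref{S}) is at most $2l\,s^{1/(2l)}A_1^{1-1/(2l)}$ in absolute value. Factorizing $|Z|^2-d$, and using the conditional Schwarz inequality and Proposition \ref{P4}, we get
$$|S_w|\le\frac{\E[|\<B_s,v\>|\,|\,\G]}s+C\theta s^{1/(2l)}\,\E\big[(|Z|-\sqrt d)^2\big|\G\big]^{1/2}.$$
Thus $\|S_w\|_q\le C\sqrt q\,(s^{-1/2}+\theta s^{1/(2l)})$. The choice $s=1/\kappa$ gives (\ref{SG}).

Let $w=(v,0)$ and $l<\frac12$. Proposition \ref{P6} states that
$$|\E[fS_w]|\le C\,\E f\,\sqrt{\kappa(1-\log\E f)}.$$
By approximation this holds for the indicators of $\{\pm S_w>\lambda\}$. Hence $\P(|S_w|>\lambda)\le2\e^{1-c\lambda^2/\kappa}$, and (\ref{SG}) follows again.

The rest is the usual integration along curves, see \cite{W97,ATW}. Since $\E S_w=0$, (\ref{SG}) implies $\E\e^{\lambda S_w}\le\e^{C\kappa\lambda^2|w|_z^2}$ for all $\lambda\in\R$. So by the Young inequality, at any point with first component $z$,
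\begin{equation}\label{RL}
|\nabla_wP_1f|\le\delta\big\{P_1(f\log f)-P_1f\log P_1f\big\}+\frac{C\kappa|w|_z^2}\delta P_1f,\qquad\delta>0.
\end{equation}
Let $(\omega_r)_{r\in[0,1]}$ be a piecewise smooth curve from $y$ to $x$, with constant speed $\ell$ in the metric $|\cdot|_z$. Let $b=1+r(p-1)$. Applying (\ref{RL}) to $f^b$ with $\delta=(p-1)/b$, we get
$$\frac{\d}{\d r}\Big\{\frac pb\log P_1f^b(\omega_r)\Big\}\ge-\frac{Cp\kappa\ell^2}{p-1}.$$
After integration over $[0,1]$, it remains to find a curve with $\ell\le C\rho_{1/\theta}(x,y)$.

Move the first component along the segment from $y^{(1)}$ to $x^{(1)}$. Move the second component at the end of this segment which has the larger norm. Doing so directly has length at most
$$C|x^{(2)}-y^{(2)}|\big(m/\theta+|x^{(1)}|^2+|y^{(1)}|^2\big)^{-l/2}.$$
Alternatively, first move the first component radially outwards by $R=|x^{(2)}-y^{(2)}|^{1/(l+1)}$, then move the second component, and then return. This has length at most $3R$. The shorter of the two curves has the required length.
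\end{proof}

\section{Proofs of Theorem \ref{T3} and Corollary \ref{C}}

\begin{proof}[Proof of Theorem \ref{T3}]
As before, $t=1$.

(1) The supremum is the relative entropy $H$ of $P_1(y,\cdot)$ with respect to $P_1(x,\cdot)$. The first marginals give $H\ge\frac12|x^{(1)}-y^{(1)}|^2$.

Let $r=|x^{(2)}-y^{(2)}|>0$, and let $\vv^2$ be the minimum in the definition of $\rho_1(x,y)^2$. The half-space $\{(z,u):\<u-y^{(2)},y^{(2)}-x^{(2)}\>\ge0\}$ has probability $\frac12$ from $y$. From $x$ it has probability $\nu/2$, where $\nu=\P(\sqrt{A_1}|Z_1|\ge r)$ and $X_0=x^{(1)}$. Hence
$$H\ge-\tfrac12\log\big(1-(1-\nu)^2\big).$$
The event $\{B_1^*\le2\sqrt m+\vv\}$ has probability at least $\max\{\frac34,1-\e^{-\vv^2/2}\}$, and on it $\sqrt{A_1}\le Cr/\vv$. So $1-\nu\ge c(\vv\wedge1)$ and $\nu\le3\e^{-c\vv^2}$. Using the first bound for bounded $\vv$ and the second for large $\vv$, we get $H\ge c\vv^2$. This proves (1).

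For (2) and (3), functions of $x^{(1)}$ alone show that $K\ge\frac12$. So we may assume that $d/m$ is large in terms of $l$, and in (3) also of $p$. Given $\Lambda\ge1$ and $0<b\le(2m)^l$, put
$$\Sigma=\R^m\times\{|u|^2\le2db\},\qquad R^{2l+2}=4^{l+2}\e^{2\Lambda+1}\Lambda db,\qquad s=\frac{R^2}{8\Lambda d}.$$
Then $s\le1$ when $d/m$ is large in terms of $l$ and $\Lambda$. Take $y=0$ and $x=(Rv,0)$ with $|v|=1$, so that $\rho_0(x,y)=R$.

Start from $x$. Outside an event of probability at most $\e^{-R^2/(8s)}=\e^{-\Lambda d}$, we have $|X_t|\ge R/2$ on $[0,s]$, and then $A_1\ge s(R/2)^{2l}=2\e^{2\Lambda+1}b$. Since $\P(|Z|^2\le\delta d)\le(\e\delta)^{d/2}$ for $\delta\in(0,1)$, and $\P(|Z|^2\le2d)\ge\frac12$, it follows that
\begin{equation}\label{LB}
P_11_\Sigma(x)\le2\e^{-\Lambda d},\qquad P_11_\Sigma(y)\ge\tfrac12\P\big((B_1^*)^{2l}\le b\big).
\end{equation}

(2) Take $b=(2m)^l$ and $\Lambda=1$. By (\ref{LB}) and Doob's inequality, $P_11_\Sigma(y)\ge\frac14$. The log-Harnack inequality for $f=1+\e^d1_\Sigma$ gives $d/4\le\log3+KR^2$. Therefore $K\ge cd/R^2\ge c(d/m)^{l/(l+1)}$.

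(3) Take $b=(m^2/d)^l$. By (\ref{LB}) and (\ref{SB}), $P_11_\Sigma(y)\ge\e^{-C_0d}$ with an absolute constant $C_0$. Take $\Lambda=pC_0+2$. The Harnack inequality for $f=1_\Sigma$ gives $\e^{-pC_0d}\le2\e^{-\Lambda d+KR^2}$. Therefore $K\ge d/R^2\ge c'(d/m)^{2l/(l+1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Since $\rho_t\le\rho_0$ for all $t$, the sufficiency follows from Theorems \ref{T1} and \ref{T2}. The necessity follows from Theorem \ref{T3}(2) and (3).
\end{proof}

\end{document}
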